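\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\Emb}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[Free boundary $n$-harmonic maps in generic domains]{Free boundary $n$-harmonic maps of prescribed degree into $\mathbb S^{n-1}$ in generic domains}
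\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$. We study critical points of the $n$-energy among maps from a domain $\Omega\subset\R^n$ to $\R^n$ whose trace has modulus one and prescribed degree. Martino, Mazowiecka and Rodiac found a critical point of degree $1$ when $\Omega$ is $C^1$-close to a ball. We prove that one exists for an open and dense set of $C^1$ domains diffeomorphic to a ball, with no closeness assumption. It is a local minimizer, and any other degree can be prescribed as well. Density also holds in $C^s$ for $s<2$, and for $s<5/2$ when $n=3$. A generic $C^1$ domain carries infinitely many local minimizers of every degree. We also obtain a critical point of degree $1$ in every ellipsoid, and non-conformal critical points in the ball. The case of an arbitrary domain remains open.
\end{abstract}

\maketitle
\tableofcontents

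\section{Introduction}

\subsection{Motivation}
The Riemann map of a smooth bounded simply connected planar domain minimizes the Dirichlet energy among maps whose trace has modulus one and degree one. In dimension $n\ge3$ the same problem can be posed for the $n$-energy, but Martino, Mazowiecka and Rodiac \cite{MMR} proved that the infimum is attained only on round balls. They proposed critical points as a substitute for the Riemann map, and constructed one by a min-max argument when the domain is close to a ball. The first open problem of their paper concerns all the other domains.

We show here that the domains with no such critical point form a nowhere dense set. Moreover, although global minimizers do not exist, \emph{local} minimizers exist in most $C^1$ domains, with energy as close to the infimum as we wish.

\subsection{Statement of the results}
Throughout, $n\ge3$, $\B$ is the open unit ball of $\R^n$ and $\Sp=\partial\B$. For a bounded Lipschitz domain $\Omega\subset\R^n$ we set
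\[
\I(\Omega)=\{u\in W^{1,n}(\Omega,\R^n): |u|=1\text{ a.e.\ on }\partial\Omega\},\qquad E_n(u)=\int_\Omega|\dd u|^n .
\]
The maps whose trace has degree $k$ form the subset $\I_k(\Omega)$. We write $\Lambda=n^{n/2}|\B|$ for the energy of the identity of $\B$. Then $E_n\ge|k|\Lambda$ on $\I_k(\Omega)$.

\begin{definition}\label{def:crit}
A map $u\in\I(\Omega)$ is a \emph{critical point} of $E_n$ if
\[
\int_\Omega|\dd u|^{n-2}\dd u:\dd\varphi=0
\]
for every $\varphi\in W^{1,n}(\Omega,\R^n)$ with $\varphi\cdot u=0$ a.e.\ on $\partial\Omega$. It is a \emph{local minimizer} if $E_n(u)\le E_n(v)$ for all $v\in\I(\Omega)$, of any degree, that are close enough to $u$ in $L^2(\Omega)$.
\end{definition}

The notion of critical point is that of \cite{MMR}. Local minimizers are critical points, see Lemma \ref{lem:crit}. We parametrize the $C^1$ domains diffeomorphic to a ball by
\[
\Emb=\{F\in C^1(\overline\B,\R^n): F\text{ is injective and }\det\dd F\ne0\text{ on }\overline\B\},\qquad \Omega_F=F(\B).
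\]
The set $\Emb$ is open in $C^1(\overline\B,\R^n)$. In these terms the main theorem of \cite{MMR} reads as follows.

\begin{theorem}[{\cite[Theorem 1.3]{MMR}}]\label{th:MMR}
For all $F$ in some neighbourhood of $\id$ in $\Emb$, the energy $E_n$ has a critical point in $\I_1(\Omega_F)$.
\end{theorem}

Our main result gives this conclusion on an open and dense subset of $\Emb$. Degree one is the case $k_+=1$, $k_-=0$.

\begin{theorem}\label{th:main}
Let $n\ge3$ and $\eps>0$, and let $k_+,k_-\ge0$ be integers with $N=k_++k_-\ge1$. There is an open set $\mathcal O\subset\Emb$ with the following properties.
\begin{enumerate}
\item[(i)] For every $F\in\mathcal O$, the class $\I_{k_+-k_-}(\Omega_F)$ contains a local minimizer $u$ of $E_n$, hence a critical point, with $|E_n(u)-N\Lambda|<\eps$.
\item[(ii)] The set $\mathcal O$ is dense in $\Emb$.
\item[(iii)] Let $1\le s<2$, or $1\le s<5/2$ if $n=3$. Every smooth $F\in\Emb$ is a limit in $C^s(\overline\B)$ of smooth elements of $\mathcal O$.
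\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:generic}
\begin{enumerate}
\item[(i)] The conclusion of Theorem \ref{th:MMR} holds for all $F$ in an open and dense subset of $\Emb$ containing $\id$.
\item[(ii)] For all $F$ in a dense $G_\delta$ subset of $\Emb$, every class $\I_k(\Omega_F)$, $k\in\mathbb Z$, contains local minimizers of arbitrarily large energy. For $k\neq0$ it also contains a minimizing sequence made of local minimizers.
\end{enumerate}
If $n=3$, both statements also hold in $\Emb\cap C^2(\overline\B)$ with the $C^2$ topology.
\end{corollary}

Theorem \ref{th:MMR} is used only to include a neighbourhood of $\id$ in Corollary \ref{cor:generic}(i). Part (ii) contrasts with the round ball, where the level $\Lambda$ is isolated among the critical values of degree one \cite[Theorem 6.1]{MMR}.

A genericity theorem does not decide the question for a given domain. Our second, more elementary, result does so in the presence of symmetry. Write $x_1+ix_2=re^{i\vartheta}$. For $\ell\ge1$, let $G_\ell$ be the group generated by the reflections in the hyperplanes $\{x_j=0\}$, $3\le j\le n$, and in the $2\ell$ hyperplanes on which $r\sin(2\ell\vartheta)$ vanishes. Thus $G_1$ is the group of sign changes of the coordinates.

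\begin{theorem}\label{th:sym}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain containing $0$.
\begin{enumerate}
\item[(i)] If $\Omega$ is invariant under $G_\ell$, then $E_n$ has a critical point in $\I_\ell(\Omega)$. In particular, every ellipsoid carries a critical point of degree $1$.
\item[(ii)] If $\Omega=-\Omega$ and $B(0,r_0)\subset\Omega\subset B(0,r_1)$ with
\[
\log\frac{r_1}{r_0}<\frac2n\Big(\frac n{n-1}\Big)^{n/2},
\]
then $E_n$ has a critical point in $\I_1(\Omega)$. For $n=3$ this allows $r_1\le3.4\,r_0$.
\end{enumerate}
\end{theorem}

For $\Omega=\B$ and $\ell\ge2$, part (i) gives critical points of energy at least $\ell\Lambda$. The third open problem of \cite{MMR} asks, among other things, whether the ball carries any critical point of energy larger than $\Lambda$. The answer is therefore yes.

We do \emph{not} prove that every $\Omega_F$ carries a critical point of degree $1$. The results above confine the possible exceptions to a nowhere dense set.

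\subsection{Earlier works on prescribed degrees and on perturbed geometries}
The closest work is \cite{MMR}. It builds on the planar min-max theory of Berlyand, Mironescu, Rybalko and Sandier \cite{BMRS} and on the bubbling analysis of \cite{MMR2}. Local minimizers with prescribed degrees were found for the Ginzburg--Landau energy in multiply connected planar domains by Berlyand and Rybalko \cite{BR} and by Dos Santos \cite{DS}. Their constraint comes from the holes of the domain, whereas ours comes from the shape of the boundary at a small scale.

We borrow three general ideas.
\begin{itemize}
\item Inserting small rescaled perturbations of the geometry to create concentrated solutions is known for the Yamabe problem. See Ambrosetti--Malchiodi \cite{AM}, Berti--Malchiodi \cite{BM} and Brendle \cite{Br}, who also obtains a density statement in a norm of low regularity.
\item Deducing local minimizers from a local minimum of a limiting energy is the principle of Kohn and Sternberg \cite{KS}.
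\item Expanding a conformal energy around a M\"obius map and applying a Korn-type inequality comes from the stability theory of Liouville's theorem, see \cite{Re,LZ,GLZ}. The second variation of $E_n$ at the identity of $\B$ also appears in \cite[Section 6]{MMR}.
\end{itemize}
Theorem \ref{th:sym} uses equivariant minimization with a sign condition, a method familiar from the vector Allen--Cahn equation \cite{BFS}.

\subsection{Strategy of the proof}
Suppose that $\partial\Omega$ contains a piece of a sphere or of a hyperplane. After a conformal magnification at a boundary point, $\Omega$ becomes the unit ball, except in a region of size $\theta\ll1$ which contains everything far from that point. We deform this ball by $\id+\eta Y$, where $Y$ is a vector field and $\theta^{n/2}\ll\eta\ll1$.

The first step is an expansion of the energy. A map close to a M\"obius map $M$ has energy at least $\Lambda+n^{n/2}\eta^2q_Y(M)-o(\eta^2)$, for an explicit quantity $q_Y(M)\ge0$. This bound uses nothing about the map or the domain in the region of size $\theta$, which is why no global assumption on $\Omega$ is needed.

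The second step is the choice of $Y$. We cover the sphere with bumps of width $\rho\ll1$. The identity feels only a boundary layer of volume $O(\rho)$, so $q_Y(\id)=O(\rho)$. A M\"obius map concentrated at scale $\rho$ feels a whole bump wherever it concentrates, so $q_Y(M)\ge c>0$. These maps form a barrier around the identity.

We then minimize inside the barrier. The barrier is given by a strict inequality between energies, so it survives $C^1$-small changes of the domain. Neither a subcritical approximation nor a classification of bubbles is needed.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects standard facts. The energy expansion is proved in Section \ref{sec:exp}, and the barrier is built in Section \ref{sec:barrier}. Theorem \ref{th:main} and Corollary \ref{cor:generic} are proved in Section \ref{sec:main}, and Theorem \ref{th:sym} in Section \ref{sec:sym}.

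\subsection*{Open problems}
\begin{enumerate}
\item Does $\I_1(\Omega_F)$ contain a critical point for every $F\in\Emb$, or at least for a $C^\infty$-dense set of $F$?
\item Are the exponents $2$ and $5/2$ in Theorem \ref{th:main}(iii) optimal?
\end{enumerate}

\subsection*{Notation}
Matrices carry the Euclidean norm and $I$ is the identity matrix. The trace-free symmetric part of $Z$ is $Z^\circ=\frac12(Z+Z^T)-\frac1n(\tr Z)I$, and $\D V=(\dd V)^\circ$. We write $H^1=W^{1,2}$ and $\R^n_+=\{x_n>0\}$. For non-integer $s$, $C^s$ is the usual H\"older space. We fix a smooth $\chi\colon[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Properties of the degree}
For $u\in\I(\Omega)$, the number
\[
\deg u=\frac1{|\B|}\int_\Omega\det\dd u
\]
is an integer which depends only on the trace of $u$, see \cite{BN} and \cite[Section 2.1]{MMR}. It is locally constant for the $W^{1,n}$ topology. From $|Z|^n\ge n^{n/2}|\det Z|$ we get
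\begin{equation}\label{eq:low}
E_n(u)\ge\Lambda|\deg u|.
\end{equation}
Let $\M$ be the group of orientation-preserving M\"obius transformations of $\B$. If $u\in\I_1(\B)$ and $E_n(u)=\Lambda$, then $\dd u$ is a.e.\ a nonnegative multiple of a rotation. Liouville's theorem for $W^{1,n}$ maps \cite[Theorem 5.1.1]{IM} then gives $u\in\M$.

Fix a smooth $\mathcal N\colon\R^n\to\R^n$ with bounded derivative and $\mathcal N(y)=y/|y|$ for $|y|\ge\frac12$. Extend $u\in\I(\Omega)$ to $W^{1,n}(\R^n)$ and let $u_t$ be its radial mollification at scale $t$. By the Poincar\'e and trace inequalities, $\big||u_t(x)|-1\big|\le C\|\dd u\|_{L^n(B(x,Ct))}$ for $x\in\partial\Omega$. So $|u_t|\to1$ uniformly on $\partial\Omega$, while $\mathcal N(u_t)\to\mathcal N(u)$ in $W^{1,n}(\Omega)$. Hence $\deg u$ is the Brouwer degree of $u_t$ at $0$ for small $t$. If $0\in\Omega=-\Omega$ and $u$ is odd, we can take an odd extension, and Borsuk's theorem shows that $\deg u$ is odd.

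Finally, sublevel sets of $E_n$ in $\I(\Omega)$ are weakly compact in $W^{1,n}$. This follows from the Poincar\'e inequality with boundary term and the compactness of the trace.

\subsection{M\"obius maps and conformal Killing fields}
Let $M\in\M$ and $J_M=\det\dd M$. Write $M^{-1}(0)=(1-h)\xi$ with $\xi\in\Sp$ and $0<h\le1$. The standard formulas are
\begin{equation}\label{eq:mob}
J_M(x)=\Big(\frac{h(2-h)}{|\xi-(1-h)x|^2}\Big)^n,\qquad |M(x)-M(\xi)|=\frac{(2-h)|x-\xi|}{|\xi-(1-h)x|}.
\end{equation}
The denominator $|\xi-(1-h)x|$ is at most $h+|x-\xi|$ on $\R^n$, and at least $h$ on $\B$. The sets $\{M\in\M:|M^{-1}(0)|\le r\}$, $r<1$, are compact. If $|M_j^{-1}(0)|\to1$, a subsequence of $(M_j)$ converges in $L^2(\B)$ to a constant.

For a vector field $V$ put $M_*V=(\dd M\,V)\circ M^{-1}$. The tensor $2\D V$ is the trace-free part of the Lie derivative of the Euclidean metric along $V$. Since $M$ is conformal, it follows that
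\begin{equation}\label{eq:cov}
|\D(M_*V)|\circ M=|\D V|.
\end{equation}
For $n\ge3$, the kernel $\mathfrak c$ of $\D$ is a finite-dimensional space of polynomial fields. Its elements tangent to $\Sp$ form the Lie algebra $\mathfrak m$ of $\M$. On a bounded Lipschitz domain $A$ one has the trace-free Korn inequality $\|V\|_{H^1(A)}\le C(\|V\|_{L^2(A)}+\|\D V\|_{L^2(A)})$, see \cite[Theorem 1.1]{Da}. By Rellich's theorem it implies
\begin{equation}\label{eq:korn}
\inf_{K\in\mathfrak c}\|V-K\|_{H^1(A)}\le C_A\|\D V\|_{L^2(A)}.
\end{equation}

We set
\[
\T=\{V\in H^1(\B,\R^n):V\cdot x=0\text{ on }\Sp\},\qquad \sigma(X,H)=\tfrac12\big(\tr X\tr H-\tr(XH)\big).
\]
The space $\T$ is invariant under $M_*$ for every $M\in\M$.

\begin{lemma}\label{lem:null}
For $V\in\T$ we have $\int_\B\sigma(\dd V,\dd V)=\frac12\int_\Sp|V|^2$.
\end{lemma}

\begin{proof}
For smooth $V\in\T$, we have $2\sigma(\dd V,\dd V)=\dv(V\dv V-\dd V\,V)$. Differentiating $V\cdot x=0$ along $V$ gives $(\dd V\,V)\cdot x=-|V|^2$ on $\Sp$. The divergence theorem gives the identity. Smooth fields are dense in $\T$: approximate $V$ by smooth fields $V_j$, and subtract $f_jx$, where $f_j$ is the harmonic extension of $V_j\cdot x|_\Sp$.
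\end{proof}

\subsection{Minimizers are critical points}
Let $G\subset O(n)$ be a finite group preserving $\Omega$, possibly trivial, and let $\pi\colon G\to O(n)$ be a homomorphism. A map is \emph{equivariant} if $u\circ g=\pi(g)u$ for all $g\in G$.

\begin{lemma}\label{lem:crit}
Let $u\in\I(\Omega)$ be equivariant. Suppose that $u$ minimizes $E_n$ among the equivariant maps of $\I(\Omega)$ in some $W^{1,n}$-neighbourhood of $u$. Then $u$ is a critical point.
\end{lemma}

\begin{proof}
Replacing $\varphi$ by $|G|^{-1}\sum_g\pi(g)^{-1}\varphi\circ g$ does not change $\int|\dd u|^{n-2}\dd u:\dd\varphi$. It also preserves the boundary conditions $\varphi=0$ and $\varphi\cdot u=0$. So it suffices to consider equivariant $\varphi$.

Variations with zero trace show that $u$ is $n$-harmonic. By strict convexity, $u$ is the unique minimizer with its trace. The projection onto $\overline\B$ does not increase the energy, so $|u|\le1$.

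Let $\varphi\cdot u=0$ on $\partial\Omega$. If $\varphi$ is bounded, then $(u+t\varphi)/\sqrt{1+t^2|\varphi|^2}$ is equivariant, belongs to $\I(\Omega)$, and equals $u+t\varphi+O(t^2)$ in $W^{1,n}$. So the first variation along $\varphi$ vanishes. In general, apply this to $\varphi\min(1,R/|\varphi|)$ and let $R\to\infty$.
\end{proof}

\section{Energy expansion on a perturbed ball}\label{sec:exp}

\subsection{The model problem}
Fix $p\in\Sp$ and an orientation-preserving M\"obius transformation $P$ of $\R^n\cup\{\infty\}$ with $P(\B)=\R^n_+$ and $P(p)=\infty$. For small $\theta>0$ let
\[
U_\theta=\{x\in\B:|P(x)|<1/\theta\},\qquad L_\theta=\B\setminus\overline{U_\theta}.
\]
The map $P^*=P/|P|^2$ is a smooth chart near $p$, in which $L_\theta$ is the half-ball of radius $\theta$. In particular,
\begin{equation}\label{eq:lens}
|L_\theta|\le C\theta^n,\qquad \mathcal H^{n-1}(\Sp\cap\overline{L_\theta})\le C\theta^{n-1}.
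\end{equation}

\begin{lemma}\label{lem:ext}
Every $w\in H^1(U_\theta)$ has an extension $\bar w\in H^1(\B)$ with $\|\bar w\|_{H^1(\B)}\le C\|w\|_{H^1(U_\theta)}$, where $C$ does not depend on $\theta$.
\end{lemma}

\begin{proof}
In the coordinate $y=P^*(x)$, let $c$ be the mean of $w$ on the half-annulus $\{\theta<|y|<2\theta\}\cap\R^n_+$. For $|y|<\theta$ set
\[
\bar w(y)=c+\chi(2|y|/\theta)\big(w(\theta^2y/|y|^2)-c\big).
\]
The estimate follows from the Poincar\'e inequality on the half-annulus.
\end{proof}

In this section we fix $Y\in C_c^\infty(\R^n\setminus\{p\},\R^n)$ and $\gamma\in(0,n/2)$. We put
\[
\eta=\theta^\gamma,\qquad \Phi_\theta=\id+\eta Y .
\]
Thus $\theta^{n/2}=o(\eta)$, and $\Phi_\theta$ is a diffeomorphism of $\R^n$ for small $\theta$. Let $\mathcal J_\theta$ be the set of $w\in W^{1,n}(U_\theta,\R^n)$ with $|w|=1$ on $\Sp\cap\partial U_\theta$. No condition is imposed on the rest of $\partial U_\theta$. For $w\in\mathcal J_\theta$ and $M\in\M$, define
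\[
\F_\theta(w)=\int_{\Phi_\theta(U_\theta)}|\dd(w\circ\Phi_\theta^{-1})|^n,\qquad
q_Y(M)=\inf_{V\in\T}\int_\B|\D(V-Y)|^2J_M .
\]
Note that $\F_\theta(w)=(1+O(\eta))\int_{U_\theta}|\dd w|^n$. By \eqref{eq:cov},
\begin{equation}\label{eq:q}
q_Y(M)=\inf_{V\in\T}\int_\B|\D(V-M_*Y)|^2 .
\end{equation}

To expand the integrand, we introduce
\[
g(Z)=n^{-n/2}|I+Z|^n-1-\tr Z,\qquad g_2(Z)=\frac12|Z|^2+\frac{n-2}{2n}(\tr Z)^2 .
\]

\begin{lemma}\label{lem:alg}
We have $g(Z)\ge\frac12|Z|^2$ for all $Z$, and $g(Z)=g_2(Z)+O(|Z|^3)$ as $Z\to0$. Moreover,
\begin{equation}\label{eq:g2}
g_2(Z)-\sigma(Z,Z)=|Z^\circ|^2 .
\end{equation}
If $|H|\le\frac12$, $X$ is arbitrary and $Z=(X-H)(I+H)^{-1}$, then
\begin{multline}\label{eq:alg}
n^{-n/2}\big|(I+X)(I+H)^{-1}\big|^n\det(I+H)\\
=1+\tr X+g(Z)\det(I+H)+2\sigma(X,H)-\sigma(H,H)+O\big(|H|^2(|H|+|X|)\big).
\end{multline}
\end{lemma}

\begin{proof}
We have $n^{-n/2}|I+Z|^n=(1+t)^{n/2}$ with $t=(2\tr Z+|Z|^2)/n\ge-1$. The first two statements follow from convexity in $t$ and from Taylor's formula. Identity \eqref{eq:g2} follows from $|Z^\circ|^2=\frac12|Z|^2+\frac12\tr(Z^2)-\frac1n(\tr Z)^2$.

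Since $(I+X)(I+H)^{-1}=I+Z$, the left side of \eqref{eq:alg} is $(1+\tr Z+g(Z))\det(I+H)$. Now $\det(I+H)=1+\tr H+\sigma(H,H)+O(|H|^3)$. The term $\tr Z\,\det(I+H)$ is the derivative of $\det$ at $I+H$ in the direction $X-H$, so it equals
\[
\tr(X-H)+2\sigma(X-H,H)+O(|H|^2|X-H|).
\]
Adding these expressions gives \eqref{eq:alg}.
\end{proof}

\subsection{Upper and lower bounds}

\begin{lemma}\label{lem:upper}
There are Lipschitz maps $\Xi_\theta\colon\overline\B\to\overline\B$ with $\Xi_\theta(\Sp)\subset\Sp$, equal to $p$ on $\overline{L_\theta}$ and to $\id$ on $U_{2\theta}$, such that
\[
\F_\theta(\Xi_\theta)\le\Lambda+n^{n/2}\eta^2\int_\B|\D Y|^2+o(\eta^2).
\]
\end{lemma}

\begin{proof}
In the coordinate $y=P^*(x)$, let $\Xi_\theta$ be the map $y\mapsto\chi(|y|/\theta)y$. Its Lipschitz constant is bounded uniformly in $\theta$, so $L_{2\theta}$ contributes $O(\theta^n)=o(\eta^2)$ to $\F_\theta$. On $U_{2\theta}$, apply \eqref{eq:alg} with $X=0$ and $H=\eta\,\dd Y$. By \eqref{eq:g2}, the integrand of $\F_\theta$ there is $n^{n/2}(1+\eta^2|\D Y|^2+O(\eta^3))$.
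\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:lower}
Let $\theta_j\to0$, $\eta_j=\theta_j^\gamma$, $w_j\in\mathcal J_{\theta_j}$ and $M\in\M$. If $\|w_j-M\|_{L^2(U_{\theta_j})}\to0$, then
\[
\liminf_{j\to\infty}\frac{\F_{\theta_j}(w_j)-\Lambda}{\eta_j^2}\ge n^{n/2}q_Y(M).
\]
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the lower limit is a limit and that
\begin{equation}\label{eq:apriori}
\F_{\theta_j}(w_j)\le\Lambda+C\eta_j^2 .
\end{equation}
In particular $\|w_j\|_{H^1(U_{\theta_j})}$ is bounded.

\medskip\noindent\textbf{Step 1: Choice of coordinates.}
Let $M_j$ minimize $\|w_j-M'\|_{L^2(\frac12\B)}$ as $M'$ ranges over a fixed compact neighbourhood of $M$ in $\M$. A M\"obius map is determined by its restriction to $\frac12\B$, so $M_j\to M$. In particular, $M_j$ is an interior minimizer for large $j$. Using Lemma \ref{lem:ext}, set
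\[
v_j=\overline{(w_j-M_j)}\circ M_j^{-1},\qquad U_j'=M_j(U_{\theta_j}),\qquad L_j'=M_j(L_{\theta_j}),\qquad \Sigma_j=\Sp\cap\overline{L_j'} .
\]
The maps $M_j$ are uniformly bi-Lipschitz on $\overline\B$. Hence $L_j'$ and $\Sigma_j$ obey the bounds \eqref{eq:lens}, and
\begin{equation}\label{eq:extv}
\|v_j\|_{H^1(\B)}\le C\|v_j\|_{H^1(U_j')}\le C.
\end{equation}
Also $\|v_j\|_{L^2(U_j')}\to0$, so $v_j\rightharpoonup0$ in $H^1(\B)$. Differentiating the minimized distance along $e^{tK}\circ M_j$ gives
\begin{equation}\label{eq:orth}
\int_{\frac12\B}(v_j\cdot K)\circ M_j=0\qquad\text{for all }K\in\mathfrak m .
\end{equation}
On $U_j'$ we have $w_j\circ M_j^{-1}=x+v_j$. The boundary condition therefore reads
\begin{equation}\label{eq:bc}
v_j\cdot x=-\tfrac12|v_j|^2\qquad\text{on }\Sp\setminus\Sigma_j .
\end{equation}
Finally, $M_j\circ\Phi_{\theta_j}\circ M_j^{-1}=\id+\eta_jY_j$ on $\overline\B$, where $Y_j\to\widetilde Y:=M_*Y$ in $C^1(\overline\B)$. Put
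\[
X_j=\dd v_j,\qquad H_j=\eta_j\,\dd Y_j,\qquad Z_j=(X_j-H_j)(I+H_j)^{-1}.
\]
By conformal invariance of the $n$-energy,
\[
\F_{\theta_j}(w_j)=\int_{U_j'}\big|(I+X_j)(I+H_j)^{-1}\big|^n\det(I+H_j).
\]

\medskip\noindent\textbf{Step 2: Expansion of the energy.}
Let $t_j=\eta_j+\|v_j\|_{H^1(\B)}$. The trace maps $H^1(\B)$ into $L^{2(n-1)/(n-2)}(\Sp)$. Thus H\"older's inequality and \eqref{eq:lens} give
\[
\int_{L_j'}|\dv v_j|+\int_{\Sigma_j}|v_j|\le C\theta_j^{n/2}t_j,\qquad \int_{\Sigma_j}|v_j|^2\le C\theta_jt_j^2 .
\]
Both bounds are $o(t_j^2)$, since $\theta_j^{n/2}=o(\eta_j)$. By the divergence theorem in $\B$ and \eqref{eq:bc},
\[
\int_{U_j'}\tr X_j=-\frac12\int_\Sp|v_j|^2+o(t_j^2).
\]
Moreover $|U_j'|=|\B|+o(t_j^2)$, and the remainder in \eqref{eq:alg} has integral $O(\eta_j^2t_j)=o(t_j^2)$. Integrating \eqref{eq:alg}, we obtain
\begin{equation}\label{eq:exp}
\begin{aligned}
n^{-n/2}\big(\F_{\theta_j}(w_j)-\Lambda\big)={}&\int_{U_j'}g(Z_j)\det(I+H_j)-\frac12\int_\Sp|v_j|^2\\
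&+\int_{U_j'}\big(2\sigma(X_j,H_j)-\sigma(H_j,H_j)\big)+o(t_j^2).
\end{aligned}
\end{equation}
Since $v_j\rightharpoonup0$ in $H^1(\B)$, every term on the right except the first tends to $0$. From \eqref{eq:apriori} and $g(Z)\ge\frac12|Z|^2$ we get $\|Z_j\|_{L^2(U_j')}\to0$. By \eqref{eq:extv}, it follows that $t_j\to0$.

\medskip\noindent\textbf{Step 3: Passing to the limit.}
Along a subsequence, $\eta_j/t_j\to\tau\in[0,1]$, and $v_j/t_j\to V$ weakly in $H^1(\B)$ and strongly in $L^2(\B)$ and $L^2(\Sp)$. Dividing \eqref{eq:bc} by $t_j$ shows that $V\in\T$. Let $W=V-\tau\widetilde Y$.

Let $S_j=\{x\in U_j':|Z_j|\le\sqrt{t_j}\}$. Since $\|Z_j\|_{L^2}\le Ct_j$, we have $|\B\setminus S_j|\to0$. Hence $\mathbf 1_{S_j}Z_j/t_j\rightharpoonup\dd W$ in $L^2(\B)$. We have $g(Z_j)\ge(1-C\sqrt{t_j})g_2(Z_j)$ on $S_j$, and $g\ge0$ everywhere. As $g_2$ is convex,
\[
\liminf_{j\to\infty}t_j^{-2}\int_{U_j'}g(Z_j)\det(I+H_j)\ge\int_\B g_2(\dd W).
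\]
After division by $t_j^2$, the other terms on the right of \eqref{eq:exp} converge to
\begin{equation}\label{eq:rest}
-\frac12\int_\Sp|V|^2+\int_\B\big(2\tau\sigma(\dd V,\dd\widetilde Y)-\tau^2\sigma(\dd\widetilde Y,\dd\widetilde Y)\big)=-\int_\B\sigma(\dd W,\dd W).
\end{equation}
The equality here is Lemma \ref{lem:null}. With \eqref{eq:g2} we conclude that
\begin{equation}\label{eq:liminf}
\liminf_{j\to\infty}\frac{\F_{\theta_j}(w_j)-\Lambda}{t_j^2}\ge n^{n/2}\int_\B|\D(V-\tau\widetilde Y)|^2 .
\end{equation}

\medskip\noindent\textbf{Step 4: We have $\tau>0$.}
Suppose that $\tau=0$. Then \eqref{eq:apriori} and \eqref{eq:liminf} give $\D V=0$, so $V\in\mathfrak m$. Take $K=V$ in \eqref{eq:orth}, divide by $t_j$ and pass to the limit. We find $V=0$ on $M(\frac12\B)$, hence $V=0$ since $V$ is a polynomial.

The expression \eqref{eq:rest} then vanishes. So \eqref{eq:exp} and \eqref{eq:apriori} yield $\|Z_j\|_{L^2(U_j')}=o(t_j)$. Since also $\eta_j=o(t_j)$ and $\|v_j\|_{L^2(\B)}=o(t_j)$, we get $\|v_j\|_{H^1(U_j')}=o(t_j)$. By \eqref{eq:extv} this means $t_j=o(t_j)$, which is absurd.

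Thus $\tau>0$. Dividing \eqref{eq:liminf} by $\tau^2$ and using \eqref{eq:q} with the field $V/\tau\in\T$ completes the proof.
\end{proof}

\section{A barrier in the M\"obius group}\label{sec:barrier}

We now choose $Y$ so that $q_Y$ is much larger on a shell of M\"obius maps than at the identity.

\begin{proposition}\label{prop:barrier}
There are constants $\kappa,C_0>0$, depending only on $n$, with the following property. For every $\rho\in(0,\frac14)$ there is $Y\in C_c^\infty(\R^n\setminus\{p\},\R^n)$ such that
\[
\int_\B|\D Y|^2\le C_0\rho,
\]
and
\[
q_Y(M)\ge\kappa\qquad\text{for all }M\in\M\text{ with }\ 1-\rho\le|M^{-1}(0)|\le1-\rho/2 .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: One bump.}
Let $A_0=\B\cap B(e_n,\frac12)$. Choose $\zeta\in C_c^\infty(B(e_n,\frac14))$ with $\zeta(e_n)=1$, and let $Y_0(x)=\zeta(x)x$. We claim that
\[
\kappa_0:=\inf_{V\in\T}\int_{A_0}|\D(V-Y_0)|^2>0 .
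\]
Otherwise \eqref{eq:korn} gives $V_j\in\T$ and $K_j\in\mathfrak c$ with $V_j-Y_0-K_j\to0$ in $H^1(A_0)$. Taking normal components on the cap $\Gamma=\Sp\cap B(e_n,\frac12)$, we get $K_j\cdot x\to-\zeta$ in $L^2(\Gamma)$. The functions $K\cdot x$, $K\in\mathfrak c$, form a finite-dimensional space of real-analytic functions on $\Gamma$. So $\zeta|_\Gamma$ is analytic. This is impossible, because it vanishes on an open subset of $\Gamma$ but not at $e_n$.

\medskip\noindent\textbf{Step 2: A net of bumps.}
Let $\xi_1,\dots,\xi_m$ be a maximal $2\rho$-separated subset of $\Sp\setminus B(p,2\rho)$. Then $m\le C\rho^{1-n}$, and every point of $\Sp$ is within $4\rho$ of some $\xi_i$. The balls $B(\xi_i,\rho)$ are pairwise disjoint and stay away from $p$.

Choose $M_i\in\M$ with $M_i((1-\rho)\xi_i)=0$ and $M_i(\xi_i)=e_n$, and regard it as a transformation of $\R^n\cup\{\infty\}$. By \eqref{eq:mob},
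\[
|M_i(x)-e_n|\ge\frac{|x-\xi_i|}{\rho+|x-\xi_i|}.
\]
Hence $M_i^{-1}(B(e_n,\frac12))\subset B(\xi_i,\rho)$. Define
\[
Y=\sum_{i=1}^m(M_i^{-1})_*Y_0 .
\]
The $i$-th term is smooth and compactly supported in $B(\xi_i,\rho)$. By \eqref{eq:cov}, $|\D Y|\le\|\D Y_0\|_\infty$. Therefore $\int_\B|\D Y|^2\le Cm\rho^n\le C_0\rho$.

\medskip\noindent\textbf{Step 3: The lower bound.}
Let $M^{-1}(0)=(1-h)\xi$ with $\xi\in\Sp$ and $\rho/2\le h\le\rho$. Choose $i$ with $|\xi-\xi_i|\le4\rho$ and put $A_i=M_i^{-1}(A_0)$. On $A_i$ we have $|x-\xi|\le5\rho$, so \eqref{eq:mob} gives
\[
J_M\ge(72\rho)^{-n},\qquad J_{M_i}\le(2/\rho)^n .
\]
For $V\in\T$, we deduce from \eqref{eq:cov} that
\begin{align*}
\int_\B|\D(V-Y)|^2J_M&\ge144^{-n}\int_{A_i}|\D(V-Y)|^2J_{M_i}\\
&=144^{-n}\int_{A_0}|\D((M_i)_*V-Y_0)|^2\ge144^{-n}\kappa_0 .
\end{align*}
We take $\kappa=144^{-n}\kappa_0$.
\end{proof}

The M\"obius maps enclosed by the shell form the compact set
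\[
\K_\rho=\{M\in\M:|M^{-1}(0)|\le1-\rho\}.
\]

\begin{lemma}\label{lem:nbhd}
For every $\rho\in(0,\frac14)$ there is $\delta>0$ with the following property. If $w\in\I(\B)$, $E_n(w)\le\Lambda$ and $\operatorname{dist}_{L^2(\B)}(w,\K_\rho)\le\delta$, then $w\in\K_{\rho/2}$.
\end{lemma}

\begin{proof}
Otherwise there are $w_j\in\I(\B)\setminus\K_{\rho/2}$ with $E_n(w_j)\le\Lambda$ which converge in $L^2$ to some $M\in\K_\rho$. The convergence is also weak in $W^{1,n}$. Since $E_n(w_j)\le E_n(M)$, it is strong by uniform convexity. So $\deg w_j=1$ for large $j$. Then equality holds in \eqref{eq:low}, and $w_j\in\M$. As $M$ is not constant, $(w_j)$ stays in a compact subset of $\M$. Thus $w_j^{-1}(0)\to M^{-1}(0)$, contradicting $w_j\notin\K_{\rho/2}$.
\end{proof}

\section{Local minimizers in generic domains: Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Domains with a round boundary piece}
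We say that $\Omega$ is \emph{round near} $x_0\in\partial\Omega$ if, in a neighbourhood of $x_0$, it coincides with a half-space, a ball or the exterior of a ball.

\begin{proposition}\label{prop:trap}
Let $\Omega$ be a bounded Lipschitz domain which is round near some $x_0\in\partial\Omega$. Let $k_\pm$, $N$ and $\eps$ be as in Theorem \ref{th:main}, and let $1\le s<1+\frac n2$. There are smooth diffeomorphisms $\Psi_\theta$ of $\R^n$, with $\|\Psi_\theta-\id\|_{C^s(\R^n)}\to0$ as $\theta\to0$, such that the following holds for every small $\theta$.

Set $\Omega_\theta=\Psi_\theta(\Omega)$. If $f\colon\overline{\Omega_\theta}\to\R^n$ is a $C^1$ embedding and $\|\dd f-I\|_\infty$ is small enough, depending on $\theta$, then $\I_{k_+-k_-}(f(\Omega_\theta))$ contains a local minimizer $u$ with $|E_n(u)-N\Lambda|<\eps$.
\end{proposition}

\begin{proof}
Fix $\gamma\in(s-1,n/2)$, and fix $\rho\in(0,\frac14)$ with $NC_0\rho<\kappa/2$. Let $Y$ be given by Proposition \ref{prop:barrier} and $\delta$ by Lemma \ref{lem:nbhd}. We use the notation of Section \ref{sec:exp}.

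\medskip\noindent\textbf{Step 1: The perturbed domain.}
Since $\Omega$ is round near $x_0$, there is an orientation-preserving M\"obius transformation $T$, finite near $Q=\overline{B(0,3N+2)}$, such that $T(0)=x_0$ and
\[
T(y)\in\Omega\iff y_n>0\qquad\text{for }y\in Q .
\]
For $1\le i\le N$ let $z_i=3ie_1$ and $\psi_i(x)=T(z_i+\theta P(x))$. The conformal maps $\psi_i$ send $U_\theta$ onto the pairwise disjoint sets $T(B(z_i,1)\cap\R^n_+)\subset\Omega$. They send $\Sp\cap\partial U_\theta$ into $\partial\Omega$.

Define $\Psi_\theta=\psi_i\circ\Phi_\theta\circ\psi_i^{-1}$ on $T(B(z_i,1))$, and $\Psi_\theta=\id$ elsewhere. The support of $Y$ is compact and avoids $p$. Hence $P\circ\Phi_\theta\circ P^{-1}=\id+\eta\widehat Y_\theta$, where the fields $\widehat Y_\theta$ are supported in a fixed compact subset of $\R^n$ and bounded in every $C^\ell$. On $B(z_i,1)$ we have
\[
T^{-1}\circ\Psi_\theta\circ T(y)=y+\theta\eta\,\widehat Y_\theta\Big(\frac{y-z_i}\theta\Big).
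\]
So, for small $\theta$, the map $\Psi_\theta$ is a smooth diffeomorphism, and $\|\Psi_\theta-\id\|_{C^\ell}\le C_\ell\theta^{1+\gamma-\ell}$ for every integer $\ell\ge0$. By interpolation, $\|\Psi_\theta-\id\|_{C^s}\le C\theta^{1+\gamma-s}\to0$.

\medskip\noindent\textbf{Step 2: The constrained class.}
Let $R_i=I$ for $i\le k_+$. For $i>k_+$, let $R_i$ be a reflection in a linear hyperplane containing $p$. For $u\in\I(\Omega_\theta)$ define
\[
w^i[u]=R_i\,u\circ\psi_i\circ\Phi_\theta\in\mathcal J_\theta,\qquad
d_i(u)=\min_{M\in\K_\rho}\|w^i[u]-M\|_{L^2(U_\theta)} .
\]
The sets $D_i=\psi_i(\Phi_\theta(U_\theta))$ are disjoint subsets of $\Omega_\theta$. By a change of variables and conformal invariance,
\begin{equation}\label{eq:patch}
\int_{D_i}|\dd u|^n=\F_\theta(w^i[u]),\qquad \int_{D_i}\det\dd u=\det R_i\int_{U_\theta}\det\dd w^i[u].
\end{equation}
For fixed $\theta$, each $d_i$ is continuous for the $L^2(\Omega_\theta)$ topology. Hence the class
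\[
\A_\theta=\{u\in\I(\Omega_\theta):d_i(u)\le\delta\text{ for }1\le i\le N\}
\]
is sequentially weakly closed in $W^{1,n}$. We do not prescribe the degree in $\A_\theta$. Set
\[
e_\theta=N\Lambda+n^{n/2}\,\frac\kappa2\,\eta^2 .
\]

\begin{claim}\label{cl:1}
For small $\theta$, we have $\inf_{\A_\theta}E_n<e_\theta$.
\end{claim}

Define $u$ on each $D_i$ by $w^i[u]=\Xi_\theta$, and put $u=p$ on the rest of $\Omega_\theta$. Since $\Xi_\theta=p$ on $\overline{L_\theta}$ and $R_ip=p$, the map $u$ belongs to $\I(\Omega_\theta)$. Also $d_i(u)\le\|\Xi_\theta-\id\|_{L^2(\B)}\to0$, so $u\in\A_\theta$ for small $\theta$. By \eqref{eq:patch} and Lemma \ref{lem:upper},
\[
E_n(u)\le N\Lambda+n^{n/2}NC_0\rho\,\eta^2+o(\eta^2)<e_\theta .
\]
This proves Claim \ref{cl:1}.

\begin{claim}\label{cl:2}
For small $\theta$, every $u\in\A_\theta$ with $E_n(u)\le e_\theta$ satisfies
\[
\max_id_i(u)<\delta,\qquad \deg u=k_+-k_-,\qquad |E_n(u)-N\Lambda|<\eps/2 .
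\]
\end{claim}

Let $\theta_j\to0$, and let $u_j\in\A_{\theta_j}$ satisfy $E_n(u_j)\le e_{\theta_j}$. It suffices to prove the three properties along a subsequence. Write $w_j^i=w^i[u_j]$. By Lemma \ref{lem:ext}, we may assume that $\bar w_j^i\to w^i$ weakly in $H^1(\B)$ and strongly in $L^2(\B)$ and $L^2(\Sp)$. Then $\mathbf 1_{U_{\theta_j}}\dd w_j^i\rightharpoonup\dd w^i$ in $L^n(\B)$. It follows that $w^i\in\I(\B)$, that $\operatorname{dist}_{L^2(\B)}(w^i,\K_\rho)\le\delta$, and that
\begin{equation}\label{eq:sum}
\sum_{i=1}^NE_n(w^i)\le\liminf_{j\to\infty}\sum_{i=1}^N\F_{\theta_j}(w_j^i)\le\limsup_{j\to\infty}E_n(u_j)\le N\Lambda .
\end{equation}
By Lemma \ref{lem:nbhd}, no $w^i$ can have energy less than $\Lambda$, since it would then be a M\"obius map. So all the $w^i$ have energy exactly $\Lambda$, and the same lemma gives $w^i\in\K_{\rho/2}$.

We now apply Proposition \ref{prop:lower} to each sequence $(w_j^i)_j$ and add the results. Since $\sum_i\F_{\theta_j}(w_j^i)\le e_{\theta_j}$, we obtain
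\[
\sum_{i=1}^Nq_Y(w^i)\le\frac\kappa2 .
\]
All the terms are nonnegative. By Proposition \ref{prop:barrier}, no $w^i$ lies in $\K_{\rho/2}\setminus\K_\rho$. Thus $w^i\in\K_\rho$, and $d_i(u_j)\to0$.

Finally, equality holds throughout \eqref{eq:sum}. Hence $E_n(u_j)\to N\Lambda$, and the energy of $u_j$ outside $\bigcup_iD_i$ tends to $0$. By uniform convexity, $\mathbf 1_{U_{\theta_j}}\dd w_j^i\to\dd w^i$ strongly in $L^n(\B)$. From \eqref{eq:patch} we get $\deg u_j\to\sum_i\det R_i=k_+-k_-$. As the degree is an integer, Claim \ref{cl:2} follows.

\medskip\noindent\textbf{Step 3: Minimization.}
Fix $\theta$ so that both claims hold, and choose $\lambda>1$ with $\lambda^2\inf_{\A_\theta}E_n<e_\theta$. If $\|\dd f-I\|_\infty$ is small, then $v\mapsto v\circ f^{-1}$ is a bijection from $\I(\Omega_\theta)$ onto $\I(f(\Omega_\theta))$. It preserves the degree, the $L^2$ topology and weak convergence, and
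\[
\lambda^{-1}E_n(v)\le E_n(v\circ f^{-1})\le\lambda E_n(v).
\]
By the direct method, $v\mapsto E_n(v\circ f^{-1})$ has a minimizer $v$ in $\A_\theta$. It satisfies $E_n(v)\le\lambda^2\inf_{\A_\theta}E_n<e_\theta$, so Claim \ref{cl:2} applies to $v$.

In particular $\max_id_i(v)<\delta$. Therefore $\A_\theta$ contains every map of $\I(\Omega_\theta)$ which is close enough to $v$ in $L^2$. Hence $u=v\circ f^{-1}$ is a local minimizer, and its degree is $k_+-k_-$. If $\lambda$ is chosen close enough to $1$, then $|E_n(u)-N\Lambda|<\eps$.
\end{proof}

\begin{remark}
The choices $\Omega=\B$ and $s=2$ are allowed. So in every dimension $n\ge3$, and for every $k$, there are smooth uniformly convex domains carrying nonconstant local minimizers of degree $k$.
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}
Let $\mathcal O$ be the interior of the set of $F\in\Emb$ for which $\I_{k_+-k_-}(\Omega_F)$ contains a local minimizer $u$ with $|E_n(u)-N\Lambda|<\eps$. Then (i) holds by Lemma \ref{lem:crit}. Smooth maps are dense in $\Emb$, so (ii) follows from (iii).

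To prove (iii), let $F\in\Emb$ be smooth. We first create a round piece in $\partial\Omega_F$. Choose coordinates centred at a point $x_0\in\partial\Omega_F$ in which $\Omega_F$ is locally $\{y_n>h(y')\}$, with $h(y')=O(|y'|^2)$.

For general $n$, put $h_0=0$ and $\mu=2$. For $n=3$, choose $x_0$ to be an umbilic point. One exists, since otherwise the principal directions would define a continuous line field on a $2$-sphere. In that case let $h_0$ be the function whose graph is the osculating sphere or plane at $x_0$, and put $\mu=3$. In both cases $h-h_0=O(|y'|^\mu)$ and $s<\mu$.

For small $r>0$ define
\[
\Theta_r(y)=y-\big(1-\chi(|y|/r)\big)(h-h_0)(y')\,e_n .
\]
Then $\|\Theta_r-\id\|_{C^s}\le Cr^{\mu-s}\to0$. So $\Theta_r$ is a smooth diffeomorphism for small $r$, and $\Theta_r(\Omega_F)$ is round near $x_0$. Fix $r$ so that $\Theta_r\circ F$ is as close to $F$ in $C^s$ as desired.

Since $s<1+n/2$, Proposition \ref{prop:trap} applies to $\Theta_r(\Omega_F)$. The smooth embeddings $F_\theta=\Psi_\theta\circ\Theta_r\circ F$ converge to $\Theta_r\circ F$ in $C^s$. For small $\theta$ and every $F'\in\Emb$ close enough to $F_\theta$, the proposition applies with $f=F'\circ F_\theta^{-1}$. Hence $F_\theta\in\mathcal O$. \qed

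\subsection{Proof of Corollary \ref{cor:generic}}
For (i), take the union of the set $\mathcal O$ for $(k_+,k_-)=(1,0)$ and the neighbourhood given by Theorem \ref{th:MMR}.

For (ii), intersect the sets $\mathcal O$ over all pairs $(k_+,k_-)\neq(0,0)$ and all $\eps=1/m$, $m\in\mathbb N$. By Baire's theorem the intersection is a dense $G_\delta$ set. For $F$ in this set and a given $k$, the pairs with $k_+-k_-=k$ give local minimizers of unbounded energy. If $k\ne0$, the pair with $N=|k|$ gives local minimizers whose energies tend to $|k|\Lambda$. By \eqref{eq:low} they form a minimizing sequence.

If $n=3$, Theorem \ref{th:main}(iii) with $s=2$ shows that each $\mathcal O\cap C^2$ is open and dense in $\Emb\cap C^2$. The same arguments then apply. \qed

\section{Symmetric domains: Proof of Theorem \ref{th:sym}}\label{sec:sym}

\begin{proof}[Proof of Theorem \ref{th:sym}(i)]
Consider the Lipschitz map
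\[
h(x)=(r\cos\ell\vartheta,\ r\sin\ell\vartheta,\ x_3,\dots,x_n).
\]
It satisfies $|h(x)|=|x|$ and $\det\dd h=\ell$ a.e. Moreover $h\circ g=\pi(g)h$ for $g\in G_\ell$, where $\pi$ is a homomorphism into the diagonal matrices with entries $\pm1$. The zero set of each component $h^i$ is a union of mirrors of reflections $g\in G_\ell$ with $\pi(g)_{ii}=-1$.

Choose $r_0>0$ with $B(0,r_0)\subset\Omega$. The map $u_0=h/\max(|x|,r_0)$ is equivariant and belongs to $\I_\ell(\Omega)$. The equivariant maps thus form a nonempty weakly closed subset of $\I(\Omega)$. Let $v$ minimize $E_n$ on this subset, with no condition on the degree.

Each $v^i$ is odd across the mirrors that make up $\{h^i=0\}$, so it has zero trace on them. Hence
\[
u^i=\operatorname{sgn}(h^i)\,|v^i|,\qquad 1\le i\le n,
\]
defines a map $u\in W^{1,n}(\Omega,\R^n)$. It is equivariant, and $|u|=|v|$ and $|\dd u|=|\dd v|$ a.e. So $u$ is also a minimizer, and it is a critical point by Lemma \ref{lem:crit}.

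By construction $u\cdot u_0\ge0$. Therefore $|(1-t)u+tu_0|^2\ge\frac12$ on $\partial\Omega$ for $0\le t\le1$, and $t\mapsto\mathcal N((1-t)u+tu_0)$ is a continuous path in $\I(\Omega)$. Its endpoints have the same traces as $u$ and $u_0$. Hence $\deg u=\ell$.

An ellipsoid is invariant under $G_1$ after a rigid motion, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sym}(ii)]
Let $u$ minimize $E_n$ among the odd maps of $\I(\Omega)$. It is a critical point by Lemma \ref{lem:crit}, and its degree is odd by Section \ref{sec:prelim}. Comparing with $x/\max(|x|,r_0)$, we get
\[
E_n(u)\le\Lambda+(n-1)^{n/2}\,n|\B|\log\frac{r_1}{r_0}<3\Lambda .
\]
By \eqref{eq:low}, $\deg u=\pm1$. If the degree is $-1$, we compose $u$ with a reflection of the target.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Ambrosetti and A. Malchiodi, \emph{A multiplicity result for the Yamabe problem on $S^n$}, J. Funct. Anal. 168 (1999), 529--561.

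\bibitem{BFS} P. W. Bates, G. Fusco and P. Smyrnelis, \emph{Multiphase solutions to the vector Allen--Cahn equation: crystalline and other complex symmetric structures}, arXiv:1411.4008.

\bibitem{BMRS} L. Berlyand, P. Mironescu, V. Rybalko and E. Sandier, \emph{Minimax critical points in Ginzburg--Landau problems with semi-stiff boundary conditions: existence and bubbling}, Comm. Partial Differential Equations 39 (2014), 946--1005.

\bibitem{BR} L. Berlyand and V. Rybalko, \emph{Solutions with vortices of a semi-stiff boundary value problem for the Ginzburg--Landau equation}, J. Eur. Math. Soc. 12 (2010), 1497--1531.

\bibitem{BM} M. Berti and A. Malchiodi, \emph{Non-compactness and multiplicity results for the Yamabe problem on $S^n$}, J. Funct. Anal. 180 (2001), 210--241.

\bibitem{Br} S. Brendle, \emph{On the conformal scalar curvature equation and related problems}, arXiv:0802.0295.

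\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Degree theory and BMO, I and II}, Selecta Math. 1 (1995), 197--263, and 2 (1996), 309--368.

\bibitem{Da} S. Dain, \emph{Generalized Korn's inequality and conformal Killing vectors}, Calc. Var. Partial Differential Equations 25 (2006), 535--540.

\bibitem{DS} M. Dos Santos, \emph{Local minimizers of the Ginzburg--Landau functional with prescribed degrees}, J. Funct. Anal. 257 (2009), 1053--1091.

\bibitem{GLZ} A. Guerra, X. Lamy and K. Zemas, \emph{Sharp quantitative stability of the M\"obius group among sphere-valued maps in arbitrary dimension}, arXiv:2305.19886.

\bibitem{IM} T. Iwaniec and G. Martin, \emph{Geometric function theory and non-linear analysis}, Oxford University Press, 2001.

\bibitem{KS} R. V. Kohn and P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

\bibitem{LZ} S. Luckhaus and K. Zemas, \emph{Rigidity estimates for isometric and conformal maps from $\mathbb S^{n-1}$ to $\mathbb R^n$}, arXiv:2101.03846.

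\bibitem{MMR} D. Martino, K. Mazowiecka and R. Rodiac, \emph{Min-max $n$-harmonic maps of degree 1 with free-boundary into $\mathbb S^{n-1}$ in almost round balls}, arXiv:2605.28668.

\bibitem{MMR2} D. Martino, K. Mazowiecka and R. Rodiac, \emph{A weak energy identity for $(n+\alpha)$-harmonic maps with a free boundary in a sphere}, arXiv:2503.21523.

\bibitem{Re} Yu. G. Reshetnyak, \emph{Stability theorems in geometry and analysis}, Kluwer, 1994.

\end{thebibliography}

\end{document}
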